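\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\RR{{\mathbb R}} \def\CC{{\mathbb C}} \def\NN{{\mathbb N}}
\def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}} \def\cH{{\mathcal H}} \def\cK{{\mathcal K}}
\def\cM{{\mathcal M}} \def\cN{{\mathcal N}} \def\cR{{\mathcal R}}
\def\cS{{\mathcal S}} \def\cT{{\mathcal T}} \def\cZ{{\mathcal Z}}
\def\fA{{\mathfrak A}} \def\fB{{\mathfrak B}} \def\fN{{\mathfrak N}}
\def\eps{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\title{Superposition, quasi-local excitations and \\
the type of states in infinite quantum systems}
\author{Claude}
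\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz and St{\o}rmer have shown that the strictly local excitations of a
generic state on a funnel of type I factors can be superimposed like pure
states. We determine how far this principle extends. Genericity is replaced
by a necessary and sufficient condition, and the resulting structure is
shown to persist for operators with small tails. On the full quasi-local
C*-algebra there is a dichotomy. If the weak closure of the funnel is a
finite direct sum of factors of types III$_\lambda$, $0<\lambda\le1$, the
principle fails for every normal state. In all other cases, including the
types I, II and III$_0$, it holds for a residual set of normal states. The
failure comes from an exact factorization theorem: given a normal state
$\omega$ on a factor of type III$_\lambda$, $0<\lambda\le1$, every normal
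functional has the form $\omega(B^*\cdot A)$ with $A,B$ in any prescribed
weakly dense C*-subalgebra. The best constant in this factorization is
$1/\lambda$.
\end{abstract}

\section{Introduction}

In the algebraic description of infinite quantum systems one distinguishes
local operators, which belong to some bounded region, from quasi-local ones,
which are norm limits of these \cite{Ha}. The latter can hardly be avoided.
In a lattice system, for instance, the time evolution typically equips a
local operator with tails. For most purposes the distinction is immaterial.
We shall see that it matters for the superposition of mixed states, in a way
which is governed by the Connes classification of factors.

By a \emph{funnel} we mean a strictly increasing sequence of type I factors
$\cN_n\simeq\cB(\cH_n)$, $n\in\NN$, with common unit and separable $\cH_n$.
This covers the funnels of type I$_\infty$ factors of quantum field theory
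and also quantum spin systems. The funnel is given in a representation on a
separable Hilbert space which is normal on each $\cN_n$, such as the GNS
representation of a locally normal state. We write
$\fN\doteq\bigcup_n\cN_n$ for the algebra of local operators, $\fA$ for its
norm closure and $\cM$ for its weak closure. For a normal state $\omega$ on
$\cM$ and a *-algebra $\fN\subset\fB\subset\fA$ we consider the excitations
\[
 \omega_\fB\doteq\{\omega_A=\omega(A^*\cdot A):A\in\fB,\ \omega(A^*A)=1\}.
\]

Buchholz and St{\o}rmer \cite{BS} studied $\omega_\fN$ for funnels of type
I$_\infty$ factors and \emph{generic} states, whose GNS vector is cyclic for
all algebras $\cN_n'\cap\cN_{n+1}$. Their central result is that $\omega_A$
determines $A\in\fN$ up to a phase. Sums of operators therefore define
coherent superpositions, and $|\omega(A^*B)|^2$ defines a transition
probability. They also showed that the states $\omega_A$ are extreme in
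their convex hull and span an algebra of finite rank operators, the skeleton
space. None of this depends on the type of $\cM$, and they asked how the
type is encoded in that space. Their proofs use strict localization in an
essential way.

In the present article we settle the question of when these results extend
from $\fN$ to $\fA$. Let us say that $\cM$ is of \emph{compact type} if it
is a finite direct sum of factors of types III$_\lambda$, $0<\lambda\le1$,
where $\lambda$ may vary with the summand. Our main result,
Theorem~\ref{main}, is the following alternative. If $\cM$ is not of compact
type, the entire structure extends to $\omega_\fA$ for a residual set of
normal states. If $\cM$ is of compact type, there is not a single normal
state for which $\omega_A$ determines every $A\in\fA$ up to a phase.

In Sect.~2 we find the exact condition on $\omega$ under which the results
of \cite{BS} hold on $\fN$. We show that they then hold on a strictly larger
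algebra, consisting of operators whose tails decay at a suitable rate. In
particular this applies to all generic states. Sect.~3 contains two lemmas
on the comparison of states, and it is there that the type enters. In
Sect.~4 we prove by a category argument that any prescribed rate is admitted
by a residual set of states, whatever the type, and that no rate is needed
if $\cM$ is not of compact type. In Sect.~5 we show that for compact type
the skeleton space built from $\fA$ and a faithful state is all of $\cM_*$,
and we recover $\lambda$ from it. A summary concludes the article.

The factorization theorem of Sect.~5 is related to the transitivity theorem
of Connes and St{\o}rmer \cite{CS} and its extension by Haagerup and
St{\o}rmer \cite{HS}, on which we rely. Those results, like the operational
characterizations of the types by van Luijk, Stottmeister, Werner and
Wilming \cite{LSWW1,LSWW2}, concern transformations of states up to an
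arbitrarily small error. Exact transformations by countably many partial
isometries appear in \cite{Ta13}. For $0<\lambda<1$, exact transformations
by one element of $\cM$ can be read off from the comparison theory of
weights \cite{CT}. Here we need exact equalities with operators from a given
C*-subalgebra, and the type III$_1$ is included. Our iteration borrows ideas
from Kadison's transitivity theorem \cite{Ka}, the noncommutative Lusin
theorem \cite{Sa} and S.~Brown's method of factorizing functionals
\cite{Br}.

\section{Superpositions and tails}

We put $\|A\|_\omega\doteq\omega(A^*A)^{1/2}$ and
$\cR_n\doteq\cN_n'\cap\cM$, so that $\cM=\cN_n\,\overline\otimes\,\cR_n$.
The rank of an element of $\cN_n$ refers to $\cH_n$. An algebraic tensor
$T=\sum_{i=1}^mA_i\otimes B_i$ with coefficients $A_i,B_i\in\cM$ acts on
$\cM$ by $T(C)\doteq\sum_iA_iCB_i$. By $\|T\|$ we mean the norm of this map,
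whereas $T\ne0$ refers to the tensor. We say that $T$ has \emph{order} $m$
if it is written with at most $m$ terms and coefficients of norm at most
$m$.

If the coefficients lie in $\cN_n$ and $f,g$ are functionals of norm at most
one, then
\begin{equation}\label{rankone}
 |(f\otimes g)(T)|\le\sup\nolimits_v\|T(v)\|,
\end{equation}
where $v$ runs through the partial isometries of rank one in $\cN_n$.
Indeed, the norm of an operator is the supremum of its matrix elements.
Using this twice, one may replace $f,g$ by matrix elements between unit
vectors, and
$\sum_i\langle\xi_1,A_i\xi_2\rangle\langle\xi_3,B_i\xi_4\rangle
=\langle\xi_1,T(\kb{\xi_2}{\xi_3})\xi_4\rangle$.

\medskip\noindent\textbf{Definition:} A normal state $\omega$ is
\emph{free over} $\fB$ if $\omega\circ T\ne0$ for all tensors $T\ne0$ with
coefficients in $\fB$.
\medskip

By polarization, the functionals $\omega\circ T$ make up
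$\Span\omega_\fB$. So freeness says that this space is the free
$\fB$-bimodule generated by $\omega$. It is the property behind the
algebraic results of \cite{BS}, as we record first.

\begin{lemma}\label{conseq}
Let $\omega$ be free over $\fB$, with GNS vector $\Omega$.

(i) $\omega_A=\omega_B$ holds in $\omega_\fB$ if and only if $B\in\TT A$.
Hence the transition probability $|\omega(A^*B)|^2$ depends only on the
states.

(ii) The states in $\omega_\fB$ are the extreme points of their convex hull.

(iii) The product
$\omega_A\times\omega_B\doteq\omega(A^*B)\,\omega(B^*\cdot A)$ extends to
$\Span\omega_\fB$ and makes it isomorphic to the *-algebra spanned by the
operators $\kb{A\Omega}{B\Omega}$, $A,B\in\fB$. Every hermitian element is a
real linear combination of states with mutually vanishing transition
probabilities.
\end{lemma}
\begin{proof}
If $A\Omega=0$, then $\omega\circ(1\otimes A)=0$ and so $A=0$. Therefore
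$\omega(B^*\cdot A)\mapsto\kb{A\Omega}{B\Omega}$ extends to a well defined
and injective linear map on $\Span\omega_\fB$. It sends $\omega_A$ to the
projection onto $\CC A\Omega$, and $\omega_A\times\omega_B$ to the product
of the two projections. The assertions thus reduce to familiar facts about
operators of finite rank, whose ranges here lie in $\fB\Omega$.
\end{proof}

For local operators, freeness is a condition on correlations. Call
$F\in\cN_n$ \emph{invisible} if $\omega(FX)=0$ for all $X\in\cR_n$. The
following criteria have finite dimensional counterparts in quantum
tomography \cite{DL,HMW}.

\begin{proposition}\label{criterion}
(i) $\omega$ is free over $\fN$ if and only if no $\cN_n$ contains a
non-zero invisible operator of finite rank.

(ii) The states in $\omega_\fN$ determine their operators up to a phase if
and only if no $\cN_n$ contains a non-zero selfadjoint invisible operator of
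rank at most two.
\end{proposition}
\begin{proof}
(i) Let $T\ne0$ have coefficients in $\cN_n$ and let $\omega\circ T=0$. By
\eqref{rankone} there is a $v$ of rank one with $F\doteq T(v)\ne0$. This
operator has finite rank, and $\omega(FX)=\omega(T(vX))=0$ for $X\in\cR_n$.
Conversely, let $F=\sum_i\kb{\xi_i}{\eta_i}\neq0$ be invisible. Pick a unit
vector $\zeta\in\cH_n$ and put
$T\doteq\sum_i\kb{\xi_i}{\zeta}\otimes\kb{\zeta}{\eta_i}$. Then
$T(CX)=\langle\zeta,C\zeta\rangle FX$ for $C\in\cN_n$, $X\in\cR_n$. So
$T\ne0$, and $\omega\circ T=0$ by normality.

(ii) Let $\omega_A=\omega_B$ with $A,B\in\cN_n$ and $B\notin\TT A$. Apply
the first argument to $T=A^*\otimes A-B^*\otimes B\neq0$. By polarization
$v$ may be taken to be a projection, so $F$ is selfadjoint of rank at most
two. Conversely, such an $F\neq0$ equals, up to a sign,
$\kb\xi\xi\pm\kb\eta\eta$ with $\xi\ne0$ and $\eta\perp\xi$. If it is
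invisible, then $A=\kb\zeta\xi$ and $B=\kb\zeta\eta$ satisfy
$\omega(A^*\cdot A)\pm\omega(B^*\cdot B)=0$. If $\|A\|_\omega\ne0$, then $A$
and $B$ are linearly independent and, after normalization, induce the same
state. If $\|A\|_\omega=0$, the same is true of $1+A$ and $1$.
\end{proof}

A generic state in the sense of \cite{BS} admits no non-zero invisible
operator at all, since $\langle X\Omega,FY\Omega\rangle=\omega(FX^*Y)$ for
$X,Y\in\cN_n'\cap\cN_{n+1}$. So it is free over $\fN$. We turn to operators
with tails.

\medskip\noindent\textbf{Definition:} A \emph{rate} is a sequence $\eps$ of
numbers $\eps_n>0$ tending to zero. We put
$\fN_\eps\doteq\bigcup_{L>0}\cK_{\eps,L}$, where
\[
 \cK_{\eps,L}\doteq\{A\in\cM:\ \|A\|\le L,\ \
 \dist(A,\cN_n)\le L\eps_n\ \mbox{for all }n\}.
\]

Clearly $\fN_\eps$ is a *-algebra between $\fN$ and $\fA$, and every finite
subset of $\fA$ lies in some $\fN_\eps$. It is strictly larger than $\fN$,
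for it contains $\sum_kc_kP_k$, where $P_k\in\cN_k'\cap\cN_{k+1}$ are
non-trivial projections and $c_k=2^{-k}\min_{j\le k}\eps_j$. Every ball of
every $\cN_n$ lies in some $\cK_{\eps,L}$.

\begin{lemma}\label{compact}
The set $\cK_{\eps,L}$ is weakly compact. For $\varphi\in\cM_*$ and fixed
$m$, the norm $\|\varphi-\omega\circ T\|$ is a weakly lower semicontinuous
function of the $2m$ coefficients of $T$, as these range over
$\cK_{\eps,L}$.
\end{lemma}
\begin{proof}
The balls of $\cN_n$ are weakly compact. So $\dist(\,\cdot\,,\cN_n)$ is
attained and is weakly lower semicontinuous on bounded sets, which gives the
first assertion. The weak topology is metrizable on bounded sets. Let the
coefficients of $T_k$ converge weakly to those of $T$, and assume, as we
may, that $\|\varphi-\omega\circ T_k\|$ converges. Fix $n$ and replace the
coefficients of $T_k$ by best approximants in $\cN_n$, obtaining $T_k'$.
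Along a subsequence these converge weakly to the coefficients of some $T'$.
Both $\|T_k-T_k'\|$ and $\|T-T'\|$ are at most $c\,\eps_n$, with $c$
independent of $k$ and $n$.

If $v\in\cN_n$ has rank one and $X\in\cR_n$, then $T_k'(vX)\to T'(vX)$
weakly, because the matrix elements of $AvB$ are products of matrix elements
of $A$ and of $B$. The span of the operators $vX$ contains $P\cM P$ for
every projection $P\in\cN_n$ of finite rank. Hence the norm of a normal
functional can be computed on this span, and
$\|\varphi-\omega\circ T\|\le\lim_k\|\varphi-\omega\circ T_k\|+2c\,\eps_n$.
Now let $n\to\infty$.
\end{proof}

The next result extends the lifting and continuity theorems of \cite{BS}
beyond the local operators, without any further hypothesis.

\begin{proposition}\label{tails}
(i) If $\omega$ is free over $\fN$, then it is free over $\fN_\eps$ for some
rate $\eps$.

(ii) Let $\omega$ be free over $\fN_\eps$ and let $A_k\in\cK_{\eps,L}$ be
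such that the states $\omega_{A_k}$ form a Cauchy sequence. Then there are
$t_k\in\TT$ and $A\in\cK_{\eps,L}$ such that $t_kA_k\to A$ strongly and
$\omega_{A_k}\to\omega_A$ in norm.
\end{proposition}
\begin{proof}
(i) Let $f_1,f_2,\dots$ be dense in the unit ball of $\cM_*$. Consider the
tensors $T$ of order $l$ with coefficients in $\cN_l$ and
$\max_{a,b\le l}|(f_a\otimes f_b)(T)|\ge1$. Their coefficients form a weakly
compact set. By Lemma~\ref{compact} and freeness, $\|\omega\circ T\|$ has a
lower bound $\delta_l\in(0,1]$ on it. Put $\eps_l\doteq\delta_l/l$.

Let $T\ne0$ have coefficients in $\fN_\eps$. After scaling,
$|(f_a\otimes f_b)(T)|\ge2$ for some $a,b$. Replacing the coefficients by
best approximants in $\cN_l$, we get tensors $T_l$ with
$\|T-T_l\|\le c\,\eps_l$, which belong to the above sets for large $l$. Thus
$\|\omega\circ T\|\ge\delta_l(1-c/l)>0$ for large $l$.

(ii) By Lemma~\ref{compact}, every weak limit point $A$ of the $A_k$
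satisfies $\omega_A=\lim_k\omega_{A_k}$. So all limit points lie in one set
$\TT A$, with $\|A\|_\omega=1$. Choose $t_k$ with $t_k\,\omega(A^*A_k)\ge0$.
Then $A$ is the only limit point of $t_kA_k$, and the operators
$D_k\doteq(t_kA_k-A)^*(t_kA_k-A)$ satisfy $\omega(D_k)\to0$. They lie in
some $\cK_{\eps,L'}$. Any weak limit point $D$ is therefore a positive
element of $\fN_\eps$ with $\omega(D)=0$, and freeness gives $D=0$. Hence
$D_k\to0$ weakly, which is the asserted strong convergence.
\end{proof}

\section{Comparison of states}

Whether the rate can be dispensed with depends on how much of the state
space is reached from one state by operators of bounded norm. To decide this
we recall some facts about a von Neumann algebra $\cR$ with separable
predual \cite{Te,TaII}.

The continuous core $\widetilde\cR$ carries a trace $\tau$ and an action
$\theta$ of $\RR$ with fixed point algebra $\cR$ and
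$\tau\circ\theta_s=e^{-s}\tau$. The Haagerup space $L^p(\cR)$ consists of
the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$. We
identify $\cR_*$ with $L^1(\cR)$ as an ordered bimodule. Thus $A\varphi B$
is the functional $\varphi(B\cdot A)$, and $\omega_A=A\omega A^*$. We shall
use that
\begin{equation}\label{douglas}
 x,y\in L^p(\cR),\ \ x^*x\le y^*y\quad\Longrightarrow\quad
 x=cy\ \mbox{ for a contraction }c\in\cR .
\end{equation}
Indeed, there is exactly one such contraction in $\widetilde\cR$ vanishing
on the orthogonal complement of the range of $y$, and by uniqueness it is
$\theta$-invariant. Taking square roots, one sees that
$0\le\varphi\le\psi$ in $\cR_*$ implies $\varphi=c\psi c^*$ for a
contraction $c\in\cR$.

The restriction of $\theta$ to the center $\cZ$ of $\widetilde\cR$ is the
flow of weights. For a factor it is ergodic. One has $\cZ=\CC$ for type
III$_1$. For type III$_\lambda$, $0<\lambda<1$, the flow is the translation
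on a circle of length $\log(1/\lambda)$. For type III$_0$ it is not
transitive.

Following \cite{HS}, we associate with $\varphi\in\cR_*^+$ the normal
positive functional
$\widehat\varphi(z)\doteq\tau(z\,1_{(1,\infty)}(\varphi))$ on $\cZ$. It
satisfies $\widehat\varphi(1)=\varphi(1)$ and
$\widehat{e^s\varphi}=e^s\,\widehat\varphi\circ\theta_s$. The standard
inequalities for distribution functions \cite{FK}, applied to the traces
$\tau(z\,\cdot)$ with projections $z\in\cZ$, give for positive functionals
\begin{equation}\label{fk}
 \Big(\sum_{i=1}^m\varphi_i\Big)^{\wedge}\le\sum_{i=1}^m\widehat{m\varphi_i},
 \qquad
 \widehat\varphi\le\widehat{c\psi}\quad\mbox{if }\ \varphi=A\psi B,\
 \|A\|\|B\|\le c .
\end{equation}
We need the main theorem of Haagerup and St{\o}rmer \cite{HS} only for
factors of type III. It has two parts.
\begin{itemize}
\item[(a)] For $\varphi,\psi\in\cR_*^+$ one has
$\inf_u\|u\varphi u^*-\psi\|=\|\widehat\varphi-\widehat\psi\|$, where $u$
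runs through the unitaries of $\cR$.
\item[(b)] The functionals $\widehat\varphi$, $\varphi\in\cR_*^+$, are
exactly those $\nu\in\cZ_*^+$ for which $\nu\circ\theta_s\ge e^{-s}\nu$ for
all $s\ge0$.
\end{itemize}
The positive part of a hermitian functional $\phi$ satisfies
$2\|\phi_+\|=\|\phi\|+\phi(1)$. So (a) can be restated as
\begin{equation}\label{hs}
 \inf\nolimits_u\|(u\varphi u^*-\psi)_+\|=\|(\widehat\varphi-\widehat\psi)_+\|.
\end{equation}

\begin{lemma}\label{reach}
Let $\varphi,\psi$ be normal states on a factor $\cR$ of type III$_\lambda$,
$0<\lambda\le1$. There are $x_l\in\cR$ with $\|x_l\|^2\le1/\lambda$ and
$x_l\psi x_l^*\to\varphi$ in norm.
\end{lemma}
\begin{proof}
We claim that $\widehat\varphi\le\widehat{\lambda^{-1}\psi}$. For
$\lambda=1$ this is trivial. Otherwise let $s_0=\log(1/\lambda)$. By (b),
the density $f$ of $\widehat\varphi$, regarded as an $s_0$-periodic function
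and with suitable orientation of the circle, satisfies almost everywhere
\[
 e^{-s}f(x)\le f(x+s)\le e^{s_0-s}f(x),\qquad0\le s\le s_0 .
\]
Integration over $s$ gives $\lambda/(1-\lambda)\le f\le1/(1-\lambda)$. The
same holds for $\psi$, so $\widehat\varphi\le\lambda^{-1}\widehat\psi$. By
periodicity $\lambda^{-1}\widehat\psi=\widehat{\lambda^{-1}\psi}$, and the
claim follows.

By \eqref{hs} there are unitaries $u_l$ and functionals $\rho_l\ge0$ with
$\|\rho_l\|\to0$ and $u_l\varphi u_l^*\le\lambda^{-1}\psi+\rho_l$. By
\eqref{douglas}, $u_l\varphi u_l^*=c_l(\lambda^{-1}\psi+\rho_l)c_l^*$ with
contractions $c_l$. Put $x_l\doteq\lambda^{-1/2}u_l^*c_l$.
\end{proof}

Outside compact type the opposite happens: there are states which are almost
singular with respect to all bounded excitations of a given one.

\begin{lemma}\label{escape}
Suppose that $\cR$ is not of compact type and has no finite dimensional
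direct summand. Let $\omega\in\cR_*^+$, $m\in\NN$ and $\gamma>0$. There is a
normal state $\chi$ such that for any contractions $B_1,\dots,B_m\in\cR$
there is a projection $p\in\cR$ with
\[
 \chi(p)-\sum_{i=1}^m\omega(B_i^*pB_i)>1-\gamma .
\]
\end{lemma}
\begin{proof}
If the center of $\cR$ is infinite dimensional, take a central projection
$p\ne0$ with $\omega(p)<\gamma/m$ and any $\chi$ with $\chi(p)=1$. Otherwise
$\cR$ has a summand which is a factor of type I$_\infty$, II or III$_0$. We
choose $\chi$ and $p$ in that summand and may thus assume that it equals
$\cR$. In the semifinite cases $\mathrm{tr}$ denotes its trace.

\emph{Type II$_1$.} Let $\omega=\mathrm{tr}(k\,\cdot)$. Choose $K>0$ with
$\mathrm{tr}((k-K)_+)<\gamma/2m$, a projection $p\ne0$ with
$K\,\mathrm{tr}(p)<\gamma/2m$, and $\chi$ with $\chi(p)=1$. Then
$\omega(B_i^*pB_i)\le K\,\mathrm{tr}(p)+\mathrm{tr}((k-K)_+)<\gamma/m$.

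\emph{Types I$_\infty$ and II$_\infty$.} Choose finite projections $q,q'$
with $\omega(1-q)<\gamma/2m$ and
$\mathrm{tr}(q')>2m\,\mathrm{tr}(q)/\gamma$, and put
$\chi\doteq\mathrm{tr}(q'\,\cdot)/\mathrm{tr}(q')$. Given the $B_i$, let
$1-p$ be the supremum of the range projections of the $B_iq$. Then
$\mathrm{tr}(1-p)\le m\,\mathrm{tr}(q)$, so $\chi(1-p)<\gamma/2$. Moreover
$pB_i=pB_i(1-q)$, so $\omega(B_i^*pB_i)<\gamma/2m$.

\emph{Type III$_0$.} Take a weakly dense, separable, unital,
$\theta$-invariant C*-subalgebra of $\cZ$ on which $\theta$ is pointwise
norm continuous. This realizes $\cZ$ as $L^\infty(Y,\mu_0)$, where $Y$ is a
compact metric space, $\mu_0$ has full support, and
$\theta_{-s}(z)=z\circ F_s$ for a continuous flow $F$. Since the flow is
ergodic and not transitive, every orbit is a null set.

Put $\nu\doteq m\,\widehat{m\omega}$ and choose $L$ with $e^{-L}<\gamma/2$.
An orbit segment $\{F_s(y_0):0\le s\le L\}$ has an open neighborhood $U$
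with $\nu(1_U)<\gamma/2$. The set of all $y$ with $F_s(y)\in U$ for
$0\le s\le L$ is open and not empty, so it carries a normal state $\mu$ of
$\cZ$. The state $\int_0^\infty e^{-s}\mu\circ\theta_{-s}\,ds$ satisfies the
condition in (b). Hence it equals $\widehat\chi$ for a normal state $\chi$,
and $\widehat\chi(1_U)\ge1-e^{-L}$.

Given the $B_i$, put $\varphi\doteq\sum_iB_i\omega B_i^*$. Then
$\widehat\varphi\le\nu$ by \eqref{fk}, and \eqref{hs} yields
\[
 \|(\chi-\varphi)_+\|\ge\widehat\chi(1_U)-\nu(1_U)>1-\gamma .
\]
Take for $p$ the support of $(\chi-\varphi)_+$.
\end{proof}

The lemma applies to $\cM$ and to all $\cR_n$ if $\cM$ is not of compact
type. For $\cM=\cN_n\,\overline\otimes\,\cR_n$ shows that $\cR_n$ is then
not of compact type either. Moreover, both algebras contain, with the same
unit, the factors $\cN_n'\cap\cN_l$, whose dimensions are not bounded.

\section{Quasi-local excitations}

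The normal states on $\cM$ form a complete metric space in the norm
topology. A subset is \emph{residual} if it contains a dense $G_\delta$. We
now show that free states are abundant in this sense. The idea is to add to
a given state a small component which detects a tensor $T$, and which the
given state cannot compensate.

\begin{theorem}\label{residual}
(i) For every $\cM$ and every rate $\eps$, the normal states which are free
over $\fN_\eps$ form a residual set.

(ii) If $\cM$ is not of compact type, the normal states which are free over
$\fA$ form a residual set.
\end{theorem}
\begin{proof}
For each $n$ fix countable norm dense sets of normal states $\sigma$ on
$\cN_n$ and of rank one partial isometries $v\in\cN_n$. Let
$\cT=\cT(n,m,\sigma,v)$ be the set of tensors $T$ of order $m$, with
coefficients in $\cK_{\eps,m}$ in case (i) and in $\fA$ in case (ii), for
which there is a $T_0$ with coefficients in $\cN_n$ such that
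\[
 \|T-T_0\|\le1/4,\qquad|\sigma(T_0(v))|\ge1 .
\]
Every $T\ne0$ with coefficients in $\fN_\eps$, respectively $\fA$, has a
multiple in one of these countably many sets. Indeed, after scaling,
$|(f\otimes g)(T)|>3$ for some functionals $f,g$ of norm one. Approximating
the coefficients, we find $T_0$ with coefficients in some $\cN_n$,
$\|T-T_0\|\le1/4$ and $|(f\otimes g)(T_0)|>3$. By \eqref{rankone},
$\|T_0(v)\|>3$ for some $v$. Since the numerical radius is at least half the
norm, a suitable $\sigma$ exists. It remains to take $m$ large.

By Baire's theorem it suffices to show that for each $\cT$ the set of states
$\omega$ with $\inf_{T\in\cT}\|\omega\circ T\|>0$ is open and dense. It is
open since $\|T\|\le m^3$. Let $\omega_0$ be a normal state, let $0<\eta<1$,
and put $\beta\doteq\eta/4m^2$ and $e\doteq v^*v$. We shall find a normal
state $\chi$ on $\cR_n$ such that for every $T=\sum_iA_i\otimes B_i\in\cT$
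there is a projection $p\in\cR_n$ with
\begin{equation}\label{goal}
 \chi(p)\ge3/4,\qquad\|peB_i\|_{\omega_0}\le\beta\quad\mbox{for all }i .
\end{equation}
Granting this, put $\omega\doteq(1-\eta)\,\omega_0+\eta\,\sigma\otimes\chi$.
Since $T_0(vp)=T_0(v)p$, we have
\[
 |(\sigma\otimes\chi)(T(vp))|\ge\chi(p)-1/4\ge1/2,\qquad
 |\omega_0(T(vp))|\le m^2\beta=\eta/4 .
\]
Hence $\|\omega\circ T\|\ge\eta/4$ for all $T\in\cT$. As
$\|\omega-\omega_0\|\le2\eta$, density follows.

In case (i), choose $l\ge n$ with $2m\eps_l\le\beta/2$. The algebra
$\cR_l\subset\cR_n$ is infinite dimensional, so it contains a projection
$p\ne0$ with $m\|p\|_{\omega_0}\le\beta/2$. Take $\chi$ with $\chi(p)=1$.
Since $p$ commutes with $\cN_l$,
\[
 \|peB_i\|_{\omega_0}\le\|pB_i\|_{\omega_0}
 \le\|[p,B_i]\|+m\|p\|_{\omega_0}\le\beta .
\]

In case (ii), choose matrix units $e_{jk}$ of $\cN_n$ with $e_{11}=e$, and
choose $d$ with $m\|1-\sum_{j\le d}e_{jj}\|_{\omega_0}\le\beta/2$. One has
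$eB_ie_{jj}=e_{1j}B_{ij}$ with $B_{ij}\in\cR_n$ and $\|B_{ij}\|\le m$. Hence
for every projection $p\in\cR_n$
\[
 \|peB_i\|_{\omega_0}\le\beta/2+\sum_{j\le d}\|pB_{ij}\|_{\omega_0}.
\]
Apply Lemma~\ref{escape} to $\cR_n$ and the restriction of $\omega_0$, for
$md$ contractions and $\gamma=(\beta/2md)^2$. The resulting $\chi$ does not
depend on $T$. The projection belonging to the contractions $B_{ij}/m$
satisfies $\chi(p)\geq3/4$ and $\|pB_{ij}\|_{\omega_0}\le\beta/2d$, which
gives \eqref{goal}.
\end{proof}

For the states in (ii), Lemma~\ref{conseq} provides superpositions,
transition probabilities and the algebra of states for all quasi-local
excitations. The same mechanism shows that these excitations span only a
small part of the predual.

\begin{proposition}\label{meagre}
If $\cM$ is not of compact type and $\omega$ is any normal state, the span
of $\{A\omega B:A,B\in\cM\}$ is meagre in $\cM_*$.
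\end{proposition}
\begin{proof}
Let $\cS_m$ be the closure of the set of all $\omega\circ T$ with $T$ of
order $m$. If some $\cS_m$ had an interior point, then
$\cS_{2m}\supset\cS_m-\cS_m$ would be a neighborhood of $0$. By scaling,
some $\cS_{k}$ would contain all normal states. But Lemma~\ref{escape} gives
a state $\chi$ such that for every $T$ of order $k$ there is a projection
$p$ with $|\chi(p)-\omega(T(p))|\ge1-\gamma-k^3\gamma^{1/2}$. For small
$\gamma$ this shows that $\chi\notin\cS_k$.
\end{proof}

\section{Factorization of functionals}

We now let $\cM$ be of compact type, with minimal central projections
$z_1,\dots,z_J$, and denote by $\lambda$ the smallest of the parameters of
its summands. For $\psi\in\cM_*^+$ put $w(\psi)\doteq\min_j\psi(z_j)$. Up to
and including Theorem~\ref{factor} the funnel plays no role, and $\fA$ may
be any weakly dense C*-subalgebra of $\cM$.

Our aim is to solve the equation $\varphi=A\omega B^*$ in $\fA$ by
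successive corrections. Corrections produce mixed terms, which have to
vanish exactly. The approximations furnished by Kaplansky's density theorem
make them merely small. The following lemma of Lusin type repairs this at a
small cost in operator norm.

\begin{lemma}\label{lusin}
Let $g\in\cM_*$, $A\in\cM$ and $\delta>0$. There are a projection $q\in\cM$
and an operator $a\in\cM$ such that
\[
 \|a\|\le\delta,\qquad(A-a)gq=0,\qquad\|g(1-q)\|\le\|Ag\|/\delta .
\]
\end{lemma}
\begin{proof}
The selfadjoint $\tau$-measurable operator $k\doteq g^*(A^*A-\delta^2)g$
satisfies $\theta_s(k)=e^{-2s}k$. So its spectral projection
$q\doteq1_{(-\infty,0]}(k)$ is $\theta$-invariant and lies in $\cM$. The
inequality $qkq\le0$ reads $(Agq)^*(Agq)\le\delta^2(gq)^*(gq)$. By
\eqref{douglas}, $Agq=agq$ with $\|a\|\le\delta$. In the same way,
$(1-q)k(1-q)\ge0$ gives $\delta g(1-q)=cAg(1-q)$ with a contraction
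$c\in\cM$, and the last estimate follows.
\end{proof}

Fix a normal state $\omega$ with $w(\omega)>0$, a functional
$\varphi\in\cM_*$ and a number $0<\eta<1$. Along with approximate solutions
$A,B$ we keep an operator $Q$ describing a part of $\omega$ which has not
yet been used.

\medskip\noindent\textbf{Definition:} Let $r>0$. Operators $A,B,Q\in\cM$
form an \emph{$r$-triple} if
\[
 \|Q\|\le1,\qquad A\omega Q^*=B\omega Q^*=0,\qquad w(Q\omega Q^*)\ge r .
\]
We write $d(A,B)$ for the larger of the norm distances of $A$ and $B$ from
$\fA$.

\begin{lemma}\label{step}
Let $(A,B,Q)$ be an $r$-triple, let $\delta>0$, and put
\[
 \alpha\doteq\Big(\frac{\|\varphi-A\omega B^*\|}{(1-\eta)\lambda r}\Big)^{1/2},
 \qquad r'\doteq\tfrac12\,\eta\lambda\,w(\omega)\,r .
\]
There is an $r'$-triple $(A',B',Q')$ with $d(A',B')\le\delta$,
$\|\varphi-A'\omega B'^*\|\le\delta$ and
\[
 \|A'-A\|,\ \|B'-B\|\ \le\ 2d(A,B)+\alpha+\delta .
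\]
\end{lemma}
\begin{proof}
We first correct the error within $\cM$. By polar decomposition,
$\varphi-A\omega B^*=\beta u\rho$, where $\beta\geq0$ is the norm of this
functional, $u$ is a partial isometry and $\rho$ is a normal state. Let
$S_1,S_2\in\cM$ be isometries with orthogonal ranges. Applying
Lemma~\ref{reach} in each summand, we find $x_l\in\cM$ with
$\|x_l\|^2\le1/(\lambda r)$ and
\[
 x_l\,Q\omega Q^*x_l^*\ \longrightarrow\
 (1-\eta)\,S_1\rho S_1^*+\eta\,S_2\omega S_2^* .
\]
Put
\[
 X_l\doteq\Big(\frac{\beta}{1-\eta}\Big)^{1/2}S_1^*x_lQ,\qquad
 Y_l\doteq(\lambda r)^{1/2}S_2^*x_lQ ,
\]
and $A_l\doteq A+uX_l$, $B_l\doteq B+X_l$. Then $\|X_l\|\le\alpha$ and
$\|Y_l\|\le1$. Moreover $X_l\omega X_l^*\to\beta\rho$ and
$X_l\omega Y_l^*\to0$. All mixed terms between $A$ or $B$ and $X_l$ or $Y_l$
vanish, because $A\omega Q^*=B\omega Q^*=0$. Hence
\begin{equation}\label{limits}
 A_l\omega B_l^*\to\varphi,\qquad A_l\omega Y_l^*\to0,\qquad
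 B_l\omega Y_l^*\to0,\qquad Y_l\omega Y_l^*\to\eta\lambda r\,\omega .
\end{equation}

Next we pass to $\fA$. Write $d=d(A,B)$ and pick $\widetilde A\in\fA$ with
$\|A-\widetilde A\|\le d+\delta/4$. By Kaplansky's theorem,
$A_l-\widetilde A$ is a strong limit of elements of $\fA$ of norm at most
$\alpha+d+\delta/4$. So there are $A_l^\circ\in\fA$ with
\[
 \|A_l^\circ-A_l\|_\omega\to0,\qquad\|A_l^\circ-A\|\le2d+\alpha+\delta/2 .
\]
Choose $B_l^\circ\in\fA$ in the same manner. Since
$\|X\omega Y^*\|\le\|X\|_\omega\|Y\|_\omega$, the relations \eqref{limits}
remain true for $A_l^\circ,B_l^\circ$.

Finally we restore the exact equalities. The sequences
$A_l^\circ,B_l^\circ$ are bounded. So we can fix $0<\delta'\le\delta/2$ such
that, for all $l$, changing these operators by at most $\delta'$ in norm
changes $A_l^\circ\omega B_l^{\circ*}$ by at most $\delta/2$. Apply
Lemma~\ref{lusin} with $\delta'$ to $A_l^\circ$ and $g=\omega Y_l^*$,
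obtaining $a_l,q_l$. Apply it again to $B_l^\circ$ and $g=\omega Y_l^*q_l$,
obtaining $b_l,q_l'$. The contractions $Q_l\doteq q_l'q_lY_l$ satisfy
\begin{gather*}
 (A_l^\circ-a_l)\,\omega Q_l^*=(B_l^\circ-b_l)\,\omega Q_l^*=0,\\
 \|\omega Y_l^*-\omega Q_l^*\|\le
 \big(\|A_l^\circ\omega Y_l^*\|+\|B_l^\circ\omega Y_l^*\|\big)/\delta'
 \ \longrightarrow\ 0 .
\end{gather*}
Therefore $Q_l\omega Q_l^*\to\eta\lambda r\,\omega$. For large $l$ the
triple $(A_l^\circ-a_l,\,B_l^\circ-b_l,\,Q_l)$ has all the required
properties.
\end{proof}

Since $r'$ does not depend on $\delta$, the errors can be made to decrease
much faster than the unused part of $\omega$. This is what makes the
iteration converge.

\begin{theorem}\label{factor}
Let $\cM$ be of compact type with separable predual, let $\fA\subset\cM$ be
a weakly dense C*-subalgebra, and let $\omega$ be a normal state with
$w(\omega)>0$. For every $\varphi\in\cM_*$ and every
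$c>1/(\lambda w(\omega))$ there are $A,B\in\fA$ with
\[
 \varphi=\omega(B^*\cdot A),\qquad\|A\|^2,\ \|B\|^2\le c\,\|\varphi\| .
\]
For a factor of type III$_\lambda$ this holds for all normal states $\omega$
and all $c>1/\lambda$.
\end{theorem}
\begin{proof}
We may assume that $\|\varphi\|=1$. Put
$r_k\doteq(\frac12\eta\lambda w(\omega))^k\,w(\omega)$ and choose
$\delta_k>0$ with
\[
 \sum_{k\ge1}\Big(3\delta_k+
 \Big(\frac{\delta_k}{(1-\eta)\lambda r_k}\Big)^{1/2}\Big)\le\eta .
\]
Starting from the $r_0$-triple $(0,0,1)$, we obtain from Lemma~\ref{step}
$r_k$-triples $(A_k,B_k,Q_k)$ with $d(A_k,B_k)\le\delta_k$ and
$\|\varphi-A_k\omega B_k^*\|\le\delta_k$. They satisfy
$\|A_1\|\le((1-\eta)\lambda r_0)^{-1/2}+\delta_1$ and
\[
 \|A_{k+1}-A_k\|\le2\delta_k+
 \Big(\frac{\delta_k}{(1-\eta)\lambda r_k}\Big)^{1/2}+\delta_{k+1},
 \qquad k\ge1,
\]
and likewise for $B_k$. So both sequences converge in norm. The limits $A,B$
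lie in $\fA$ and satisfy $A\omega B^*=\varphi$. Their norms are at most
$((1-\eta)\lambda w(\omega))^{-1/2}+\eta$, which is less than $c^{1/2}$ for
small $\eta$.
\end{proof}

If $\varphi$ is a state, then $\varphi=\frac12(A\omega B^*+B\omega A^*)$ is
dominated by $Y\omega Y^*$ with $Y=(A+B)/2\in\fA$. By \eqref{douglas} it
follows that $\varphi=\omega_X$ for some $X\in\cM$ with $\|X\|^2\le c$. On a
factor of type III$_1$, any normal state can thus be prepared exactly from
any other by a single operation, with probability of success as close to one
as desired.

We return to the funnel. The theorem implies that coherent superpositions
and mixtures of quasi-local excitations can no longer be told apart.

\begin{corollary}\label{failure}
Let $\cM$ be of compact type and let $\omega$ be any normal state. There are
$V,W\in\fA$ such that $\omega_V,\omega_W$ are states with orthogonal
supports and
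\[
 \omega_{(V+tW)/\sqrt2}=\tfrac12\,\omega_V+\tfrac12\,\omega_W
 \qquad\mbox{for all }t\in\TT .
\]
\end{corollary}
\begin{proof}
After reducing $\cM$ by the central support of $\omega$, we may assume that
$w(\omega)>0$. The reduction is isometric on each factor $\cN_n$ and hence
on $\fA$. Choose a non-trivial projection $P\in\cN_2$ and normal states
$\varphi_1,\varphi_2$ supported in $P$ and $1-P$. By Theorem~\ref{factor},
$\varphi_1+\varphi_2=A\omega B^*$ with $A,B\in\fA$. Put $V\doteq PA$ and
$W\doteq(1-P)B$. Then $V\omega W^*=0$, whereas $V\omega B^*=\varphi_1$ and
$A\omega W^*=\varphi_2$. So $\|V\|_\omega$ and $\|W\|_\omega$ are not zero,
and after normalization $V,W$ are as required.
\end{proof}

The operators belonging to $t=1$ and $t=-1$ induce the same state, although
they create orthogonal vectors from $\Omega$. The formula $|\omega(A^*B)|^2$
would thus assign to this state both the transition probability $1$ and the
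transition probability $0$ with itself.

Next we show that the constant in Theorem~\ref{factor} is optimal for
factors. Let $\kappa$ be the infimum of all $c$ such that for any two normal
states $\omega,\varphi$ there are $A,B\in\fA$ with
$\varphi=\omega(B^*\cdot A)$ and $\|A\|\|B\|\le c$. We put $\kappa=\infty$
if there is no such $c$.

\begin{proposition}\label{sharp}
Let the weak closure $\cM$ of the funnel be a factor. Then
$\kappa=1/\lambda$ if $\cM$ is of type III$_\lambda$, $0<\lambda\le1$, and
$\kappa=\infty$ otherwise.
\end{proposition}
\begin{proof}
The second assertion follows from Proposition~\ref{meagre}, and
$\kappa\le1/\lambda$ follows from Theorem~\ref{factor}. Clearly
$\kappa\ge1$, so let $\lambda<1$. Extend $f(x)\doteq e^{-x}/(1-\lambda)$,
$0\le x<\log(1/\lambda)$, periodically. Then $e^xf(x)$ is non-decreasing on
$\RR$. By (b), every translate of $f$ is the density of $\widehat\varphi$
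for some normal state $\varphi$. Let $\omega$ correspond to $f$ itself. If
$c$ is admissible, \eqref{fk} gives
$\widehat\varphi\le c\,\widehat\omega\circ\theta_{\log c}$ for all states
$\varphi$. So all translates of $f$ are dominated by $c$ times one fixed
translate. This forces $c\ge\sup f/\inf f=1/\lambda$.
\end{proof}

We can now collect our results on the quasi-local algebra.

\begin{theorem}\label{main}
Let $\fA$ be the norm closure of a funnel and let $\cM$ be its weak closure
in a locally normal representation on a separable Hilbert space. The
following are equivalent.
\begin{itemize}
\item[(i)] $\cM$ is not a finite direct sum of factors of types
III$_\lambda$, $0<\lambda\le1$.
\item[(ii)] The normal states which are free over $\fA$ form a residual set.
\item[(iii)] For some normal state $\omega$, every $\omega_A\in\omega_\fA$
determines $A$ up to a phase.
\item[(iv)] For some normal state $\omega$, every element of $\omega_\fA$ is
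an extreme point of the convex hull of $\omega_\fA$.
\item[(v)] $\Span\omega_\fA\ne\cM_*$ for every normal state $\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) implies (ii) by Theorem~\ref{residual} and (v) by
Proposition~\ref{meagre}. By Lemma~\ref{conseq}, (ii) implies (iii) and
(iv). If (i) fails, then (iii) and (iv) fail by Corollary~\ref{failure}, and
(v) fails by Theorem~\ref{factor}, applied to a faithful normal state.
\end{proof}

\section{Summary and outlook}

The superposition principle of Buchholz and St{\o}rmer does not require
strict localization. It holds for every generic state on an algebra of
operators with sufficiently small tails, and any prescribed decay of the
tails is tolerated by a residual set of states. The type matters only if one
asks for a single state which tolerates all tails at once. Such states exist
precisely when $\cM$ is not of compact type. For type III$_1$, which is
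typical of thermal states, some restriction on the localization is therefore
unavoidable.

This also answers in part the question of how the skeleton spaces encode the
type. When they are built from quasi-local operators, they exhaust the
predual of a factor exactly for the types III$_\lambda$, $0<\lambda\le1$,
and the best constant in the factorization then determines $\lambda$. The
criterion does not separate the types I, II and III$_0$ from each other.

Two limitations should be noted. First, Theorem~\ref{residual} is a category
statement and does not apply to every individual state. A pure state, for
example, is never free over $\fA$: by Kadison's transitivity theorem it is
annihilated by some $A\neq0$, and its excitations lift to vectors rather
than to operators. Second, the rate in Proposition~\ref{tails} is obtained
by compactness. We have no explicit estimate of it for the vacuum or for
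thermal states of a quantum field theory. Such an estimate would amount to a
quantitative form of the Reeh--Schlieder property.

\begin{thebibliography}{99}

\bibitem{Br} S.~W.~Brown, Some invariant subspaces for subnormal operators,
Integral Equations Operator Theory \textbf{1} (1978) 310--333.

\bibitem{BS} D.~Buchholz and E.~St{\o}rmer, Superposition, transition
probabilities and primitive observables in infinite quantum systems,
Commun.\ Math.\ Phys.\ \textbf{339} (2015) 309--325; arXiv:1411.2100.

\bibitem{CS} A.~Connes and E.~St{\o}rmer, Homogeneity of the state space of
factors of type III$_1$, J.~Funct.\ Anal.\ \textbf{28} (1978) 187--196.

\bibitem{CT} A.~Connes and M.~Takesaki, The flow of weights on factors of
type III, T\^ohoku Math.\ J.\ \textbf{29} (1977) 473--575.

\bibitem{DL} G.~M.~D'Ariano and P.~Lo Presti, Imprinting complete
information about a quantum channel on its output state, Phys.\ Rev.\ Lett.\
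\textbf{91} (2003) 047902.

\bibitem{FK} T.~Fack and H.~Kosaki, Generalized $s$-numbers of
$\tau$-measurable operators, Pacific J.\ Math.\ \textbf{123} (1986)
269--300.

\bibitem{Ha} R.~Haag, \emph{Local Quantum Physics}, Springer, 1996.

\bibitem{HS} U.~Haagerup and E.~St{\o}rmer, Equivalence of normal states on
von Neumann algebras and the flow of weights, Adv.\ Math.\ \textbf{83}
(1990) 180--262.

\bibitem{HMW} T.~Heinosaari, L.~Mazzarella and M.~M.~Wolf, Quantum
tomography under prior information, Commun.\ Math.\ Phys.\ \textbf{318}
(2013) 355--374.

\bibitem{Ka} R.~V.~Kadison, Irreducible operator algebras, Proc.\ Nat.\
Acad.\ Sci.\ USA \textbf{43} (1957) 273--276.

\bibitem{LSWW1} L.~van Luijk, A.~Stottmeister, R.~F.~Werner and H.~Wilming,
Embezzlement of entanglement, quantum fields, and the classification of von
Neumann algebras, arXiv:2401.07299.

\bibitem{LSWW2} L.~van Luijk, A.~Stottmeister, R.~F.~Werner and H.~Wilming,
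Pure state entanglement and von Neumann algebras, arXiv:2409.17739.

\bibitem{Sa} K.~Sait\^o, Non-commutative extension of Lusin's theorem,
T\^ohoku Math.\ J.\ \textbf{19} (1967) 332--340.

\bibitem{TaII} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer,
2003.

\bibitem{Ta13} M.~Takesaki, Noncommutative integration, Banach J.\ Math.\
Anal.\ \textbf{7} (2013) 1--13.

\bibitem{Te} M.~Terp, \emph{$L^p$ spaces associated with von Neumann
algebras}, Notes, University of Copenhagen, 1981.

\end{thebibliography}

\end{document}
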